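\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pp}{\partial}

\begin{document}

\title{Helicoidal ends in overdetermined elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ends of the domains of $\R^n$ that carry a positive solution of
\[
\Delta u+f(u)=0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ and }\ \langle\nabla u,\nu\rangle=\mbox{constant}\ \mbox{ on }\pp\Omega .
\]
For $f(t)\geq\lambda t$, Ros and Sicbaldi proved a planar version of Meeks' theorem on constant mean curvature surfaces: if the topology is finite, each end stays near a line and there cannot be exactly one end. They conjectured that, in finite topology, ends are asymptotic to Delaunay type domains. We show that both the theorem and the conjecture fail in every dimension $n\geq3$, for every Lipschitz function $f$ in this class, and also for Serrin's torsion problem. In $\R^3$ our domains are thickened pieces of a helicoid, whose sheets converge to a flat slab.
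\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a globally Lipschitz function on $[0,+\infty)$ and let $\alpha<0$. Following \cite{RS}, a connected open set $\Omega\subset\R^n$ of class $C^2$, with outer unit normal $\nu$, is called \emph{$f$-extremal} if the problem
\begin{equation}\label{pr}
\left\{\begin{array}{ll}
\Delta u+f(u)=0 & \mbox{in }\Omega\\
u>0 & \mbox{in }\Omega\\
u=0 & \mbox{on }\pp\Omega\\
\langle\nabla u,\nu\rangle=\alpha & \mbox{on }\pp\Omega
\end{array}\right.
\end{equation}
has a solution $u\in C^2(\overline\Omega)$. The two model cases are $f\equiv1$, which is the torsion problem, and $f(t)=\lambda t$, which describes critical domains for the first Dirichlet eigenvalue. J. Serrin \cite{Se} proved that the bounded $f$-extremal domains are balls. This paper is about the possible shapes at infinity of the unbounded ones.

\medskip

H. Berestycki, L. Caffarelli and L. Nirenberg \cite{BCN} conjectured that an $f$-extremal domain with connected complement and bounded solution is a ball, a half-space, a generalized cylinder, or the complement of one of these. P. Sicbaldi \cite{Si} found the first counterexamples, for $f(t)=\lambda t$ and $n\geq3$. They are periodic domains of revolution that bifurcate from a cylinder, like the Delaunay surfaces. Such \emph{Delaunay type domains} were studied further in \cite{SS,FMW,RSW,DDMW,CFM}, and nonradial exterior domains were found in \cite{RRS2}. M. del Pino, F. Pacard and J. Wei \cite{DPW} built domains whose boundary is close to a dilated minimal or constant mean curvature hypersurface, among them nonflat epigraphs for $n\geq9$. Their nonlinearities are of Allen--Cahn type, and their method does not apply to the two model cases.

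\medskip

A. Ros and P. Sicbaldi \cite{RS} proposed to organize these examples with the structure theory of constant mean curvature surfaces as a guide. For $n=2$ and $f(t)\geq\lambda t$ they proved that each end of a domain of finite topology lies at bounded distance from a line, and that there cannot be exactly one end. They also introduced finite topology in every dimension and, in \cite[Section 2]{RS}, made the following conjecture.

\medskip

{\it Conjecture (E).} For $f(t)=\lambda t$, each end of an $f$-extremal domain of finite topology is asymptotic to a Delaunay type domain. A similar description holds when $f(t)\geq\lambda t$.

\medskip

Later work has supported this picture in the plane. A. Ros, D. Ruiz and P. Sicbaldi \cite{RRS1} proved that a planar domain with connected unbounded boundary and bounded solution is a half-plane, for any $f$. Recently L. Hauswirth and P. Mira \cite{HM} proved that all two-ended planar bands for the torsion problem belong to the unduloidal family of \cite{CFM}. We show that the picture changes in higher dimension, whatever the nonlinearity.

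\begin{theorem}\label{Tmain}
Let $n\geq3$ and $\alpha<0$. Assume that $f(t)\geq\lambda t$ for some $\lambda>0$ and all $t>0$, or that $f\equiv1$. Then there is an $f$-extremal domain $\Omega\subset\R^n$, with bounded solution, such that:
\begin{itemize}
\item[(A)] $\Omega$ has finite topology and exactly one end, which is a solid cylindrical end;
\item[(B)] all points of $\R^n$ lie within a fixed distance from $\Omega$.
\end{itemize}
In particular the end does not stay at bounded distance from any line, and Conjecture (E) is false in every dimension $n\geq3$.
\end{theorem}

This follows from a more precise result, stated in the next section, which also identifies the geometry of the end.

\section{From Delaunay ends to helicoidal ends. Statement of the results}

The model for Conjecture (E) is the following classical result.

\begin{theorem}[W. H. Meeks \cite{Me}; N. J. Korevaar, R. Kusner and B. Solomon \cite{KKS}]
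A properly embedded surface in $\R^3$ with finite topology and nonzero constant mean curvature cannot have exactly one end. Each of its ends is at bounded distance from a half-line and is asymptotic to a Delaunay surface.
\end{theorem}

Let $B_R$ be the open ball of radius $R$ centered at the origin. In the terminology of \cite{RS}, $\Omega$ has \emph{proper finite topology} if, for large $R$, the sphere $\pp B_R$ is transversal to $\pp\Omega$ and $\overline\Omega\setminus B_R$ consists of finitely many components diffeomorphic to $\overline{B^{n-1}_1}\times[0,+\infty)$. For $n\geq3$ these components are the \emph{solid cylindrical ends}.

\medskip

Put $F(t)=\int_0^tf$. We will work under the following property:
\begin{enumerate}
\item[$(P)$] $f\geq0$, and there are $\lambda,M>0$ such that $f(t)\geq\lambda t$ on $[0,M]$ and $2F(M)>\alpha^2$.
\end{enumerate}
The functions of Theorem \ref{Tmain} satisfy $(P)$ for every $\alpha$. Under $(P)$ there is a unique $\ell>0$ for which the interval $(-\ell,\ell)$ is $f$-extremal. We denote its solution, extended by zero, by $u_*$. For instance $\ell=\pi/(2\sqrt\lambda)$ if $f(t)=\lambda t$, and $\ell=|\alpha|$ if $f\equiv1$.

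Let $(r,\theta,z)$ be cylindrical coordinates in $\R^3$. Given $p>0$, define
\[
s=z-p\,\theta \pmod{2\pi p},\qquad -\pi p<s\leq\pi p .
\]
The sets $\{s=0\}$ and $\{s=\pi p\}$ are the two halves of a helicoid.

\begin{theorem}\label{T1}
Assume $(P)$. There are constants $p_0>h>0$, depending only on $f$ and $\alpha$, with the following property. For every $p\geq p_0$ and every $r_0\geq2p$ there is a $C^2$ function $\varphi:(r_0,+\infty)\to(0,h]$, tending to $0$ at $r_0$, such that the domain
\[
\Omega=\{\,r>r_0,\ |s|<\varphi(r)\,\}\subset\R^3
\]
satisfies:
\begin{enumerate}
\item[(T1)] $\Omega$ is $f$-extremal. Its solution $u$ depends only on $r$ and $s$, and both $u$ and $\nabla u$ are bounded. If $f$ is smooth or analytic, so is $\pp\Omega$.
\item[(T2)] $\overline\Omega$ is diffeomorphic to a closed half-space. For every $n\geq3$ the domain $\Omega\times\R^{n-3}$ has proper finite topology and exactly one end.
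\item[(T3)] As $r\to+\infty$, we have $\varphi(r)\to\ell$ and $u(r,\cdot)\to u_*$ uniformly.
\end{enumerate}
\end{theorem}

Every vertical line outside the cylinder $\{r\leq r_0\}$ meets $\Omega$ with period $2\pi p$. Hence Theorem \ref{Tmain} follows by taking $\Omega\times\R^{n-3}$. By (T3), the ratio $|\Omega\cap B_R|/|B_R|$ tends to $\ell/(\pi p)$. So the volume growth is maximal, and different values of $p$ give noncongruent domains. Together with the planar theorem of \cite{RS}, we obtain:

\begin{corollary}
Let $n\geq2$, $\alpha<0$ and $f(t)\geq\lambda t$ with $\lambda>0$. An $f$-extremal domain of proper finite topology with exactly one end exists in $\R^n$ if and only if $n\geq3$.
\end{corollary}

\begin{remark}
Theorem \ref{T1} also covers the Allen--Cahn equation with $\alpha^2<1/2$. Apply it to $f(t)=(t-t^3)^+$ and extend $u$ by zero. If $\sup u>1$, the strong maximum principle shows that translates of $u$ along a maximizing sequence converge to the constant $\sup u$. This is impossible, since every point is within distance $h$ of a zero of $u$. Hence $u\leq1$.
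\end{remark}

\noindent{\bf Digressions and open problems.} Here is a heuristic explanation. A slab is $f$-extremal, and it has no counterpart among surfaces of nonzero constant mean curvature in $\R^3$. It behaves like a membrane under tension, so it cannot stop at a straight edge. It can stop at a helix, whose curvature pulls in the opposite direction. Several questions are not answered here.
\begin{itemize}
\item We do not treat Conjecture (E) in the plane, or for ends that are assumed to lie in a cylinder.
\item Must a solid cylindrical end in $\R^3$ that is not contained in a cylinder have cubic volume growth?
\item Is the domain of Theorem \ref{T1} determined by $p$ and $r_0$, and what is the full range of these parameters?
\end{itemize}

\noindent{\bf Plan of the paper.} The construction is not a perturbation of a known solution. We replace \eqref{pr} by a semilinear equation in the whole space, using the regularization of \cite{BCN0}. Its solutions are invariant under screw motions, like the Allen--Cahn solutions of \cite{DMP}, but they are not minimizers. In Section \ref{s:degree} we find them by a degree argument that prescribes the position of the edge. Section \ref{s:narrow} contains uniform estimates, in particular a bound on the thickness that does not depend on $p$. In Section \ref{s:reg} we show that the limit is a classical solution. We complete the proof of (T1) and (T2) in Section \ref{s:top}, and prove (T3) in Section \ref{s:asy}.

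\section{Entire solutions with a prescribed edge via the moving plane method}\label{s:degree}

We call a function \emph{invariant} if it is preserved by the screw motions $(r,\theta,z)\mapsto(r,\theta+t,z+pt)$ and by the rotation $(r,\theta,z)\mapsto(r,-\theta,-z)$. Such a function can be written as $u(r,s)$, even and $2\pi p$-periodic in $s$. It satisfies $u_z=u_s$ and
\[
\Delta u=u_{rr}+\frac{u_r}{r}+a\,u_{ss},\qquad |\nabla u|^2=u_r^2+a\,u_s^2,\qquad a=1+\frac{p^2}{r^2}.
\]
Note that $1\leq a\leq5$ for $r\geq p/2$. Let $S^+=\{r>0,\ 0<s<\pi p\}$ be one side of the helicoid. \emph{Balls} will always be taken in $\R^3$, and \emph{discs} in the $(r,s)$-plane.

\begin{proposition}\label{entire}
Let $g$ be smooth and globally Lipschitz on $[0,+\infty)$, with $g(t)=-k^2t$ on $[0,\tau]$ for some $k,\tau>0$. For all $p,r_0>0$ there is a positive invariant solution of $\Delta u+g(u)=0$ in $\R^3$ such that
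\[
u_s\leq0\ \mbox{ in }S^+,\qquad u\leq\tau\ \mbox{ in }\{r\leq r_0\},\qquad u(r_0,0)=\tau .
\]
Moreover, there is a positive function $v=v(r,s)$ with $\Delta v+g'(u)\,v=0$ in $S^+$.
\end{proposition}

\begin{proof}
Fix $L>r_0$ and $\Lambda>\sup|g'|$, and let $Z=\{r<L\}$. We work modulo the vertical translation by $2\pi p$, so that $\overline Z$ is compact. Let $\mathcal C$ be the cone of invariant functions $u\in C^1(\overline Z)$ with $u\geq0$ in $Z$ and $u_s\leq0$ in $S^+\cap Z$. For $\mu\geq0$ and $u\in\mathcal C$, let $w=T_\mu(u)$ solve
\[
-\Delta w+\Lambda w=g(u)+\Lambda u\ \mbox{ in }Z,\qquad w=\mu\,(1+\cos(s/p))\ \mbox{ on }\pp Z .
\]
The function $w$ is invariant and nonnegative. In $S^+\cap Z$ we have $(-\Delta+\Lambda)w_z=(g'(u)+\Lambda)u_z\leq0$. Also $w_z=0$ on the helicoid and $w_z\leq0$ on $S^+\cap\pp Z$. Hence $w\in\mathcal C$, and $T$ is a completely continuous map $[0,+\infty)\times\mathcal C\to\mathcal C$.

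\emph{The fixed points of the maps $T_\mu$ with $u\leq\tau$ in $\{r\leq r_0\}$ satisfy $\mu+\|u\|_{C^1}<C$ for some $C$.} Indeed, $|\Delta u|\leq\Lambda u$ and $2\mu\leq\|u\|_\infty$, so it is enough to bound $\|u\|_\infty$. If $\|u_j\|_\infty\to\infty$, a subsequence of $u_j/\|u_j\|_\infty$ converges to a function $w\geq0$ with $\max w=1$ and $|\Delta w|\leq\Lambda w$. This function vanishes in $\{r\leq r_0\}$, against the strong maximum principle.

Let $\mathcal U$ be the set of $u\in\mathcal C$ with $\|u\|_{C^1}<C$ and $u<\tau$ in $\{r\leq r_0\}$. Suppose that $u\in\overline{\mathcal U}$ is nonzero and $u=\sigma T_0(u)$ for some $\sigma\in[0,1]$. Then $u$ is a positive solution in $Z$ of
\[
-\Delta u=\sigma g(u)-(1-\sigma)\Lambda u,\qquad u=0\ \mbox{ on }\pp Z .
\]
The moving plane method \cite{GNN,BN}, applied with vertical planes, shows that $u$ is decreasing in $r$. So $u\leq\tau$ everywhere. Then $u$ is subharmonic and must vanish, a contradiction. It follows that the fixed point index \cite{Am} of $T_0$ in $\mathcal U$, relative to $\mathcal C$, equals $1$.

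For $\mu\geq C$ there is no fixed point in $\overline{\mathcal U}$. By homotopy invariance, some $T_\mu$ with $\mu>0$ has a fixed point $u_L$ on the relative boundary of $\mathcal U$. This means that $\max_{r\leq r_0}u_L=\tau$. Since $u_L$ is subharmonic in $\{r<r_0\}$ and monotone in $s$, we get $u_L(r_0,0)=\tau$. By the strong maximum principle, $u_L>0$ in $Z$ and $\pp_su_L<0$ in $S^+\cap Z$.

Finally let $L\to\infty$. By Harnack's inequality, along a subsequence, $u_L$ converges to the required function $u$, and $\pp_su_L/\pp_su_L(r_0,\pi p/2)$ converges in $S^+$ to the required function $v$.
\end{proof}

\section{Narrowness of the approximate domains via the maximum principle}\label{s:narrow}

From now on we assume $(P)$. After replacing $f(t)$ with $f(|\alpha|t)/|\alpha|$, we may take $\alpha=-1$. Let $K$ be a Lipschitz constant of $f$.

Fix a smooth function $\beta$ on $[0,+\infty)$ such that $\beta(t)=2t$ on $[0,1/2]$, $\beta>0$ on $(0,1)$, $\beta=0$ on $[1,+\infty)$, $\int\beta=1/2$, and $\beta'/\beta\to-\infty$ as $t\to1^-$. Put
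\[
\beta_\e(t)=\frac1\e\,\beta\Big(\frac t\e\Big),\qquad \chi_\e(t)=2\int_0^t\beta_\e .
\]
By mollifying and cutting off $f$, choose smooth functions $f_\e$ with $0\leq f_\e\leq f+\e$, such that $f_\e=0$ on $[0,\e/2]$, while $f_\e\geq f$ and $|f_\e'|\leq K$ on $[3\e/4,+\infty)$.

For $p\geq1$ and $r_0\geq2p$, let $u_\e$ and $v_\e$ be given by Proposition \ref{entire} with $g=g_\e:=f_\e-\beta_\e$, $\tau=\e/2$ and $k^2=2/\e^2$. In this section $\e$ is small, and all constants are independent of $\e$, $p$ and $r_0$.

\begin{lemma}\label{lip}
There are $R,C,c>0$ such that:
\begin{enumerate}
\item $\{u_\e>\e\}$ contains no closed ball of radius $R$;
\item $u_\e+|\nabla u_\e|\leq C$ in $\R^3$;
\item $u_\e(r,0)\geq c\,(r-r_0)$ for $r_0\leq r\leq r_0+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_\e$.

(1) We slide a subsolution, as in \cite{BCN,RS}. Choose $A$ large, so that $\int_0^M\min\{f(t),A(M-t)\}\,dt>1/2$. Let $\tilde g=\min\{g_\e,A(M-t)\}$ on $[0,M]$ and $\tilde g=0$ elsewhere. Its primitive $\tilde G$ is bounded uniformly in $\e$, and $\tilde G(M)\geq c>0$. A test function equal to $M$ in $B_{R_1-1}$ shows that $\int\frac12|\nabla w|^2-\tilde G(w)$ has a negative minimum on $H^1_0(B_{R_1})$, for some $R_1$ independent of $\e$. A minimizer $w$ satisfies $0\leq w\leq M$ and $-\Delta w\leq g_\e(w)$. Since $\tilde G\leq0$ on $[0,\e/2]$, we also have $\max w>\e/2$.

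Choose $R_2$ with $\lambda_1(B_{R_2})<\lambda$. If $u>\e$ in $\overline{B_{R_2}(x)}$, then $u(x)>M$. To see this, take the largest multiple of the first eigenfunction of this ball that lies below $u$. At a contact point $-\Delta u<\lambda u$, so $u>M$ there. The eigenfunction is maximal at $x$, which gives the claim.

Suppose now that $u>\e$ in a closed ball of radius $R=R_1+R_2$. Then $u$ lies strictly above a translate of $w$. As $u>0$, the strong maximum principle shows that $u$ lies above all translates of $w$. Hence $u>\e/2$ everywhere, which is false.

(2) This is the argument of \cite{BCN0}. If $u(x)\leq\e$, the function $U(y)=u(x+\e y)/\e$ satisfies $|\Delta U|\leq CU$. Harnack's inequality and the interior gradient estimate give $|\nabla u(x)|\leq C$.

If $u(x)>\e$, let $d\leq R$ be the distance from $x$ to $\{u\leq\e\}$. In $B_d(x)$ the function $w=u-\e$ is positive and $0\leq-\Delta w\leq C(1+w)$. Hopf's barrier at a nearest point of $\{u\leq\e\}$, where the gradient is bounded, gives $\min_{B_{d/2}(x)}w\leq Cd$. By Harnack's inequality, $w\leq Cd$ in $B_{d/2}(x)$. Therefore $u(x)+|\nabla u(x)|\leq C$.

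(3) Let $m(r)=u(r,0)$ and let $I_0$ be the modified Bessel function. The maximum principle gives $m(r)\leq\frac\e2I_0(kr)/I_0(kr_0)$ for $r\leq r_0$, with equality at $r_0$. Hence
\[
m'(r_0)\geq\frac{I_0'(kr_0)}{\sqrt2\,I_0(kr_0)}\geq\frac12 .
\]
Since $u_{ss}(r,0)\leq0$, we also have $(rm')'\geq-r\,g_\e(m)\geq-Cr$. Statement (3) follows.
\end{proof}

The next lemma will be used both at large and at small scales. It adapts the Liouville argument of \cite{BCN2}. The point is that the space of orbits of the screw motions has dimension two.

\begin{lemma}\label{oneD}
Let $u_j$ be solutions as above, with parameters $\e_j\to0$ and $p_j$. Let $x_j$ be points with coordinates $r_j\geq p_j$ and $0<s_j\leq p_j$. Let $d_j\in(0,1]$ satisfy $\e_j/d_j\to0$ and $d_j/s_j\to0$. Assume that
\[
U_j(y)=\frac{u_j(x_j+d_jy)}{d_j}
\]
converges locally uniformly to $U$. Then each component $\omega$ of $\{U>0\}$ is either $\R^3$ or a half-space, and in $\omega$ the function $U$ depends on only one linear coordinate.
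\end{lemma}

\begin{proof}
Each Cartesian derivative $w$ of $u_j$ solves the same linear equation as $v_j$. Thus $\operatorname{div}(v_j^2\,\nabla(w/v_j))=0$ in $S^+$. Let $\xi(r,s)$ be compactly supported in $\{r>0,\ 0<s<\pi p_j\}$. Multiplying by $\xi^2w/v_j$ and integrating over one vertical period, we find
\[
\int\xi^2\,|\nabla w-w\,\nabla\log v_j|^2\leq4\int w^2\,|\nabla\xi|^2 .
\]
We add the three inequalities. The function $\mathcal A_j=|D^2u_j-\nabla u_j\otimes\nabla\log v_j|^2$ depends only on $(r,s)$, so Lemma \ref{lip} gives
\[
\iint\xi^2\mathcal A_j\,r\,dr\,ds\leq C\iint|\nabla\xi|^2\,r\,dr\,ds .
\]
Fix $N>0$. Take for $\xi$ the logarithmic cutoff between the discs of radii $3Nd_j$ and $s_j/2$ centered at $(r_j,s_j)$. In the larger disc, $r/r_j\in[1/2,3/2]$ and $a\leq5$. So the integral of $\mathcal A_j\,dr\,ds$ over the smaller disc tends to $0$. The ball $B_{Nd_j}(x_j)$ projects into the smaller disc, and in this ball $\theta$ varies by at most $CNd_j/r_j$. Setting $V_j(y)=v_j(x_j+d_jy)$, we obtain
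\[
\int_{B_N}|D^2U_j-\nabla U_j\otimes\nabla\log V_j|^2\,dy=\frac1{d_j}\int_{B_{Nd_j}(x_j)}\mathcal A_j\,dx\longrightarrow0 .
\]

On a compact subset of $\omega$ we have $u_j>\e_j$ for large $j$, and so $|g_{\e_j}'(u_j)|\leq K$. Hence $U_j\to U$ in $C^2_{loc}(\omega)$. By Harnack's inequality, after normalization, a subsequence of $V_j$ converges in $C^1_{loc}(\omega)$ to some $V>0$. Then $D^2U=\nabla U\otimes\nabla\log V$ in $\omega$, that is, $\nabla U=Ve$ for a constant vector $e$.

Consider a ray starting in $\omega$ whose direction has nonnegative scalar product with $e$. Along it $U$ is nondecreasing, so the ray never leaves $\omega$. The lemma follows.
\end{proof}

We can now bound the thickness. Since the bound does not depend on $p$, consecutive sheets will be disjoint when $p$ is large.

\begin{proposition}\label{height}
There are $h>0$ and $p_0\geq2h+2$ such that, for $p\geq p_0$ and small $\e$,
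\[
u_\e\leq\e/2\quad\mbox{in }\{h\leq|s|\leq\pi p\}.
\]
\end{proposition}

\begin{proof}
Write $u=u_\e$. The estimate is already known for $r\leq r_0$.

\emph{Step 1. For every $\delta>0$ there is $D$ such that $u\leq\delta$ in $\{r\geq p,\ D\leq s\leq\pi p\}$ whenever $p\geq D$ and $\e\leq1/D$.} Otherwise, by monotonicity, there are solutions $u_j$ with $\e_j\to0$ and $u_j(r_j,s_j)>\delta$, where $r_j\geq p_j\geq s_j\to\infty$. By Lemma \ref{oneD} with $d_j=1$, a limit of their translates is positive in a half-space. This contradicts Lemma \ref{lip} (1).

\emph{Step 2. There are $t_0\in(3/4,1)$ and $R_3$ such that $t_0\e\leq u\leq M$ cannot hold in a ball of radius $R_3$ contained in $S^+$.} Define $\sigma\in(0,1)$ by $(1-\sigma)\lambda-\sigma K=\lambda/2$. Choose $t_0$ so that $(1-\sigma)\beta(t)/t+\sigma\beta'(t)\leq0$ for $t\geq t_0$. Then
\[
(1-\sigma)\,\frac{g_\e(t)}{t}+\sigma\,g_\e'(t)\geq\frac\lambda2\qquad\mbox{for }t_0\e\leq t\leq M .
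\]
The operators $-\Delta-g_\e(u)/u$ and $-\Delta-g_\e'(u)$ have the positive solutions $u$ and $v_\e$ in $S^+$. So they are nonnegative there, and so is any convex combination of them. It is therefore enough to take $R_3$ with $\lambda_1(B_{R_3})<\lambda/2$.

\emph{Step 3.} Let $\rho\in(0,1/2)$ be small, to be fixed below. Let $\delta=\min\{\rho^2,M\}$, let $D$ be given by Step 1, and put
\[
\Sigma=\{r\geq p+1,\ D+1\leq s\leq\pi p-1\}.
\]
We claim that $u$ takes no value in $[\e/2,t_0\e]$ on $\Sigma$. Suppose that it does at a point $q$ of the $(r,s)$-plane.

Let $t_1=(1+t_0)/2$. Wherever $u\leq t_1\e$ we have $\Delta u\geq c\,u/\e^2$. Comparison with a radial solution shows that this cannot hold in the whole ball of radius $C\e$ about a point over $q$, if $C$ is large. So there is $q'$ with $|q'-q|\leq C\e$ and $u(q')\geq t_1\e$.

By monotonicity, $u\leq t_0\e$ on the unit vertical segment above $q$, and $u\geq t_1\e$ on the unit vertical segment below $q'$. Every circle centered at $q$ with radius between $C\e$ and $\rho$ meets both segments. Since $|\nabla\chi_\e(u)|\leq C\beta_\e(u)$, the integral of $\beta_\e(u)$ along such a circle is at least some $c>0$. For small $\e$ we deduce
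\[
\iint_{|(r,s)-q|<\rho}\beta_\e(u)\,dr\,ds\geq\frac{c\rho}{2}.
\]
On the other hand, test the equation $u_{rr}+u_r/r+au_{ss}=\beta_\e(u)-f_\e(u)$ with a cutoff supported in the disc of radius $2\rho$. This bounds the same integral by $C(\delta+\rho^2)\leq2C\rho^2$. The constants do not depend on $\rho$, so fixing $\rho$ small proves the claim.

If $p$ is large, $\Sigma$ contains a ball of radius $R_3$. By Step 2, $u<t_0\e$ at some point of $\Sigma$. As $\Sigma$ is connected, the claim gives $u<\e/2$ in all of $\Sigma$. The proposition follows by monotonicity, with $h=D+1$.
\end{proof}

From now on $p\geq p_0$ and $r_0\geq2p$ are fixed. By Proposition \ref{height} and Lemma \ref{lip} (3), $u_\e$ is not independent of $s$. Hence $\pp_su_\e<0$ in $S^+$. As in \cite{AAC}, monotonicity implies a one-sided minimizing property.

\begin{lemma}\label{inward}
Let $B$ be a ball whose closure lies in $\{r>0,\ 0<s<h+2\}$, and let $\zeta\in C^\infty_c(B)$ be nonnegative. Then
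\[
\int_{\{u_\e\leq\zeta\}}\big(|\nabla u_\e|^2+\chi_\e(u_\e)\big)\leq2\int(u_\e-\zeta)^+\,\Delta\zeta+C\int\zeta .
\]
\end{lemma}

\begin{proof}
Write $u=u_\e$ and let $F_\e(t)=\int_0^tf_\e$. Let $w$ minimize
\[
J(w)=\int_B|\nabla w|^2+\chi_\e(w)-2F_\e(w)
\]
among the functions with $0\leq w\leq u$ in $B$ and $w=u$ on $\pp B$. The two obstacles solve the Euler--Lagrange equation, so $w$ solves it too.

The translates $u^t=u(\cdot+te_3)$, for $0<t\leq h$, are solutions and satisfy $u^t<w$ on $\pp B$. By Proposition \ref{height}, $u^h\leq\e/2$ in $B$. Hence $u^h-w$ is subharmonic wherever it is positive, and so $u^h\leq w$. Letting $t$ decrease and using the strong maximum principle, we get $u^t\leq w$ for all $t\in(0,h]$. Thus $w=u$.

In particular $J(u)\leq J((u-\zeta)^+)$. Since $\chi_\e$ is nondecreasing, this gives
\[
\int_{\{u\leq\zeta\}}\big(|\nabla u|^2+\chi_\e(u)\big)\leq\int_{\{u>\zeta\}}\big(|\nabla\zeta|^2-2\nabla u\cdot\nabla\zeta\big)+C\int\zeta .
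\]
The first integral on the right is at most $-2\int\nabla(u-\zeta)^+\cdot\nabla\zeta$, and we integrate by parts.
\end{proof}

\section{Regularity of the limit domain}\label{s:reg}

Along a sequence $\e\to0$, the functions $u_\e$ converge locally uniformly to a bounded, Lipschitz, invariant function $u\geq0$. It is nonincreasing in $|s|$, it vanishes for $r\leq r_0$ and for $|s|\geq h$, and $u(r,0)>0$ for $r$ slightly larger than $r_0$. In $\{u>0\}$ the convergence is $C^2_{loc}$ and $\Delta u+f(u)=0$.

By the strong maximum principle, $u_s<0$ in $\{u>0\}\cap S^+$. Indeed $u_s$ cannot vanish identically in a component of this set, because $u=0$ at $s=h$. Moreover, Fatou's lemma and Lemma \ref{inward} give
\begin{equation}\label{I}
\int_{\{0<u<\zeta\}}\big(1+|\nabla u|^2\big)\leq2\int(u-\zeta)^+\,\Delta\zeta+C\int\zeta .
\end{equation}

\begin{proposition}\label{blow}
Let $x_j\in\pp\{u>0\}$ have coordinate $s_j>0$, and let $d_j/s_j\to0$. Assume that $U_j(y)=u(x_j+d_jy)/d_j$ converges locally uniformly to $U$.
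\begin{enumerate}
\item If all the $U_j$ are positive in an open ball, then so is $U$.
\item Each component of $\{U>0\}$ is a half-space, in which $U$ equals the distance to the boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $d_j\to0$, since $s_j\leq h$. The functions $U_j$ satisfy \eqref{I} with $Cd_j$ in place of $C$.

(1) The limit is harmonic and nonnegative in the ball. If it vanished there, \eqref{I} would give $|\{\zeta>0\}|=0$ for every $\zeta\geq0$ supported in the ball, which is absurd.

(2) Choose $\e_j$ so small that $\eta_j=\e_j/d_j\to0$ and that $\tilde U_j(y)=u_{\e_j}(x_j+d_jy)/d_j$ also converges to $U$. We have $U(0)=0$, and $U$ is harmonic where it is positive. By Lemma \ref{oneD}, the set $\{U>0\}$ consists of at most two half-spaces. In each of them $U$ is a multiple $\kappa_i>0$ of the distance to the boundary plane $\Pi_i$.

\emph{We claim that $\kappa_i\leq1$.} Otherwise, after a rigid motion, $U(0)=0$ and $U\geq\kappa y_1^+$ with $\kappa>1$. Take $1<\kappa'<\kappa''<\kappa$ and
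\[
\psi=\kappa''\,(y_1+3y_1^2-y_2^2-y_3^2).
\]
Then $\Delta\psi=2\kappa''$. For small $\rho$ we have $|\nabla\psi|\geq\kappa'$ in $B_\rho$ and, for some $b>0$, $\psi+2b\leq U$ on $\pp B_\rho$. Extend $\beta$ by zero to negative values, and let $\Gamma_j$ solve
\[
(\kappa')^2\,\Gamma_j''=\beta_{\eta_j}(\Gamma_j),\qquad\Gamma_j(t)=t\ \mbox{ for }t\geq\eta_j .
\]
The first integral of this equation gives $1-(\kappa')^{-2}\leq(\Gamma_j')^2\leq1$. Therefore the functions $w_t=\Gamma_j(\psi+t)$ satisfy $\Delta w_t>\beta_{\eta_j}(w_t)$ in $B_\rho$, while $\Delta\tilde U_j\leq\beta_{\eta_j}(\tilde U_j)$.

For large $j$ and $t\leq b$ we have $w_t<\tilde U_j$ on $\pp B_\rho$. In fact, where $\psi+b<-b/2$ we have $w_t<0$, and elsewhere $U\geq(\psi+b)^++b/2$. As $t$ increases from $-\infty$ to $b$, there can be no first interior contact. Hence $\tilde U_j(0)\geq b$, which contradicts $U(0)=0$.

Finally, by Fatou's lemma, $U$ satisfies \eqref{I} with $C=0$. Replace $\zeta$ by $t\zeta$, divide by $t$, and let $t\to0$. We obtain
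\[
\sum_i\frac{1+\kappa_i^2}{\kappa_i}\int_{\Pi_i}\zeta\leq2\int U\,\Delta\zeta=2\sum_i\kappa_i\int_{\Pi_i}\zeta .
\]
Since $\kappa_i\leq1$ and $\zeta\geq0$ is arbitrary, all the $\kappa_i$ equal $1$.
\end{proof}

Let $d(x)$ denote the distance from $x$ to $\{u=0\}$.

\begin{corollary}\label{grad}
In $\{u>0\}\cap S^+$ we have $|\nabla u|\to1$ and $u/d\to1$, uniformly as $d/s\to0$. Moreover $u\geq c\,d$ in $\R^3$ for some $c>0$.
\end{corollary}

\begin{proof}
For the first statement, apply Proposition \ref{blow} at the scale $d(x)$, centered at a zero of $u$ nearest to $x$. For the second, fix $\kappa\in(0,1)$ such that $u\geq d/2$ when $d/s\leq\kappa$. Let $x$ have $s\geq0$ and $d(x)=\rho>0$. Moving upwards from $x$ we find a point $x'$ with $\rho/2\leq s\leq h$ and $d(x')=\kappa\rho/2$. Then $u(x)\geq u(x')\geq\kappa\rho/4$.
\end{proof}

We will use the following result.

\begin{theorem}[D. De Silva, {\cite[Theorem 1.1]{DS}}]\label{DS}
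There is $\bar\eta>0$ with the following property. Let $w\geq0$ be continuous in $B_1$, with $0\in\pp\{w>0\}$ and
\[
(y_1-\bar\eta)^+\leq w\leq(y_1+\bar\eta)^+ .
\]
Assume that $\Delta w=b$ in $\{w>0\}$, where $b$ is continuous and $|b|\leq\bar\eta$. Assume also that $|\nabla w|=1$ on $\pp\{w>0\}$ in the viscosity sense: if $\phi\in C^2$ and $\phi^+$ touches $w$ from below (from above) at a point of $\pp\{w>0\}$ where $\nabla\phi\neq0$, then $|\nabla\phi|\leq1$ (respectively $|\nabla\phi|\geq1$) at that point. Then $\pp\{w>0\}$ is a $C^{1,\gamma}$ graph in $B_{1/2}$.
\end{theorem}

In our applications $b$ is a Lipschitz function of $w$. The hodograph transform of \cite{KN} and the Schauder estimates for its tangential difference quotients then show that the boundary, and $w$ up to the boundary, are $C^{2,\gamma}$. They are smooth or analytic if $f$ is. We call a boundary point \emph{regular} if, near it, $\{u>0\}$ is a $C^{2,\gamma}$ domain, $u$ is $C^{2,\gamma}$ up to the boundary, and $|\nabla u|=1$ on the boundary. By a \emph{gradient line} we mean an integral curve of $\nabla u/|\nabla u|$.

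\begin{proposition}\label{reg}
Every point $x_0\in\pp\{u>0\}$ with $s>0$ is regular, and $u_s(x_0)<0$.
\end{proposition}

\begin{proof}
By Corollary \ref{grad}, $|\nabla u|\geq1/2$ in $\{u>0\}$ near $x_0$. So $u$ grows at rate at least $1/2$ along gradient lines. It follows that every blow-up $U=\lim U_j$ at $x_0$ satisfies $0\in\pp\{U>0\}$. A blow-up of $U$ at the origin is again a blow-up of $u$. By Proposition \ref{blow}, after a rotation we may thus assume that $U=y_1^+$ or $U=|y_1|$.

Fix $\eta\ll\bar\eta$ and a large $j$, so that $|U_j-U|<\eta/4$ in $B_6$. The gradient line starting at $y\in\{U_j>0\}\cap B_1$ reaches the level $U_j=2$ within length $4$, at a point where $y_1\neq0$. The sign of this coordinate is a locally constant function of $y$. It splits $\{U_j>0\}\cap B_1$ into two open sets $\omega^+$ and $\omega^-$, and $\omega^-$ is empty if $U=y_1^+$.

Along a gradient line, $U_j\geq\eta/4$ after length at most $\eta/2$. From then on the line cannot meet the plane $\{y_1=0\}$. Therefore
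\[
B_1\cap\{y_1\geq\eta\}\subset\omega^+\subset\{y_1\geq-\eta/2\}.
\]
The continuous function $w$ that equals $U_j$ in $\omega^+$ and $0$ elsewhere thus satisfies $(y_1-\eta)^+\leq w\leq(y_1+2\eta)^+$.

At any point $y_0\in\pp\omega^+\cap B_1$ we have $|\nabla w|\to1$ from inside $\omega^+$, by Corollary \ref{grad}. Hence $w(y)\leq(1+o(1))\,|y-y_0|$. Following gradient lines, we also find points $y\to y_0$ with $w(y)\geq(1-o(1))\,|y-y_0|$. These two facts give the viscosity condition. We apply Theorem \ref{DS} after centering at a point of $\pp\omega^+$ within distance $2\eta$ of the origin. It shows that $\pp\omega^+$ and $w$ are $C^{2,\gamma}$ in $B_{1/4}$. If $U=|y_1|$, the same holds for $\omega^-$.

In $\omega^+$ the derivative $w_z$ is negative and solves a linear equation with bounded coefficients. Suppose that $w_z=0$ at a point of $\pp\omega^+\cap B_{1/4}$. Then $e_3$ is tangent to the boundary there, and differentiating $|\nabla w|^2=1$ along $e_3$ gives $\pp_\nu w_z=0$. This contradicts Hopf's lemma. So the outer normal of $\omega^+$ has positive vertical component, and the same is true for $\omega^-$.

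If $U=|y_1|$, the origin must lie on the boundary of both $\omega^+$ and $\omega^-$, since otherwise all blow-ups at $x_0$ would be supported in a half-space. The two outer normals at the origin are then opposite, a contradiction. Hence $U=y_1^+$ and $w=U_j$.
\end{proof}

Let $(r_0,r_1)$, with $r_1\leq+\infty$, be the maximal interval starting at $r_0$ on which $u(r,0)>0$. Put
\[
\Omega=\{u>0,\ r<r_1\}=\{r_0<r<r_1,\ |s|<\varphi(r)\},\qquad0<\varphi\leq h .
\]
By Proposition \ref{reg}, $\varphi$ is $C^{2,\gamma}$ in $(r_0,r_1)$. Let $r_*$ be a finite endpoint of this interval, so that $u(r_*,\cdot)=0$. Then $\varphi(r)\to0$ as $r\to r_*$. Otherwise there would be a boundary point $(r_*,s)$ with $s>0$, and Proposition \ref{reg} would give $u>0$ just below it.

From now on we set $u=0$ outside $\Omega$. It remains to study the helices $\{r=r_*,\ s=0\}$.

\begin{lemma}\label{nondeg}
There is $c>0$ such that $\sup_{B_\rho(x)}u\geq c\rho$ for all $x\in\pp\Omega$ and $0<\rho\leq c$.
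\end{lemma}

\begin{proof}
We have $u\geq0$, and $\Delta u\geq-C$ in $\{u>0\}$. So $\Delta u+C$ is a nonnegative measure in $\R^3$, and it dominates the area measure on the regular part of $\pp\Omega$. The profile of $\pp\Omega$ in the $(r,s)$-plane is a connected curve of diameter bounded below, and it is regular except at two points at most. Hence the regular part of $\pp\Omega\cap B_{\rho/2}(x)$ has area at least $c\rho^2$. Testing with a cutoff, we get
\[
c\rho^2\leq C\rho\sup_{B_\rho(x)}u+C\rho^3 ,
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{tip}
The points of the helix $\{r=r_*,\ s=0\}$ are regular.
\end{proposition}

\begin{proof}
Let $x_*$ be such a point. The function $u$ vanishes on one side of the cylinder $\{r=r_*\}$. Choose coordinates $y$ at $x_*$ so that $y_1$ is normal to the cylinder and positive on the other side, and $y_3$ is vertical. A blow-up $U$ at $x_*$ is Lipschitz, subharmonic and supported in $\{y_1\geq0\}$. It is nonzero by Lemma \ref{nondeg}. Let $\kappa=\sup_{y_1>0}U/y_1\in(0,+\infty)$.

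The function $w=\kappa y_1-U$ is nonnegative, Lipschitz and superharmonic in $\{y_1>0\}$, and it vanishes on $\{y_1=0\}$. We claim that $w=o(|y|)$ at infinity. Suppose instead that $w(y^j)\geq cR_j$, where $R_j=|y^j|\to\infty$. Then $w\geq c'R_j$ in the ball of radius $c'R_j$ about $y^j$. Compare $w$ with the harmonic measure of this ball in the half-ball of radius $2R_j$. This gives $w\geq c''y_1$ in the half-ball of radius $R_j/2$, with $c''>0$ independent of $j$. So $w\geq c''y_1$ in the whole half-space, against the definition of $\kappa$.

Thus $U(Ry)/R\to\kappa y_1^+$ as $R\to\infty$. By a diagonal argument, $\kappa y_1^+$ is itself the limit of a blow-up sequence $U_j$ of $u$ at $x_*$. For small $t>0$, at the points that correspond to $y=(t,0,1)$ we have $|\nabla u|\to\kappa$ and $\limsup d/s\leq t$. Letting $t\to0$, Corollary \ref{grad} gives $\kappa=1$.

For large $j$, the function $U_j$ vanishes in $B_1\cap\{y_1\leq-\bar\eta/2\}$ and is uniformly close to $y_1^+$. So it satisfies the flatness assumption of Theorem \ref{DS}. The viscosity condition holds off the helix by Proposition \ref{reg}. At a point of the helix, a comparison with $\phi^+$ passes to the blow-up $y_1^+$, so the condition holds there too. Theorem \ref{DS} completes the proof.
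\end{proof}

\section{Unboundedness and topology of the domain}\label{s:top}

We have proved that $\Omega$ is an $f$-extremal domain of class $C^{2,\gamma}$. The next proposition completes the proof of (T1).

\begin{proposition}
We have $r_1=+\infty$.
\end{proposition}

\begin{proof}
Otherwise $\Omega$ is an unbounded $f$-extremal domain contained in a vertical cylinder. By \cite[Theorem 2.8]{RS}, such a domain is obtained by rotating a positive graph about a vertical line, and so it contains this line. (Here $\overline\Omega$ would be compact modulo a vertical translation, so this is just Serrin's reflection argument with vertical planes.) But $\Omega$ contains no vertical line, because $|s|<h<\pi p$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of (T2)]
The map $(r,\theta,z)\mapsto(r,\theta-z/p,z)$ is a diffeomorphism of $\R^3$ that preserves the distance to the origin. It takes $\Omega$ to $D\times\R$, where
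\[
D=\{re^{i\theta}\ :\ r>r_0,\ p\,|\theta|<\varphi(r)\}\subset\R^2 .
\]
The boundary of $D$ is a single properly embedded arc. Hence $\overline\Omega$ is diffeomorphic to a closed half-space.

It remains to study $X=\overline D\times\R^{n-2}$. The only critical point of $r$ on $\pp D$ is the vertex $(r_0,0)$. So on $X\cap\{|x|>r_0\}$ the function $|x|$ is a proper submersion, and so is its restriction to $\pp X$. By Ehresmann's theorem, the slices $X\cap\pp B_R$ with $R>r_0$ are all diffeomorphic, and $X\setminus B_R$ is diffeomorphic to $(X\cap\pp B_R)\times[0,+\infty)$.

Near the vertex, $\pp D$ is a graph $r=\varrho(\theta)$ with $\theta\varrho'(\theta)>0$ for $\theta\neq0$. For $R$ close to $r_0$ the slice is therefore
\[
\{(\theta,w)\in\R\times\R^{n-2}\ :\ \varrho(\theta)^2+|w|^2\leq R^2\}.
\]
This set is strictly star-shaped, and so it is diffeomorphic to $\overline{B_1^{n-1}}$.
\end{proof}

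\section{Behavior of the end at infinity}\label{s:asy}

We now prove (T3). We follow the balancing idea of \cite{KKS}, with a flux that is no longer constant but has a limit. The auxiliary function $\Psi$ below is modeled on the flow force functions used for water waves in \cite{KLW}.

Put $W=\frac12-F$, let $M_0<M$ be the unique zero of $W$, and define
\[
Q=\sqrt{2W^+},\qquad G(t)=\int_0^tQ .
\]
Then $u_*(0)=M_0$ and $u_*'=-Q(u_*)$ on $(0,\ell)$. For $r>r_0$ and $0\leq s\leq\varphi(r)$ let
\[
T=\tfrac12\,(a\,u_s^2-u_r^2)+W(u),\qquad\Phi(r,s)=\int_s^{\varphi(r)}T(r,t)\,dt ,
\]
and let $\Phi=0$ for $s\geq\varphi(r)$. The equation gives $T_r=(a\,u_ru_s)_s+u_r^2/r-p^2u_s^2/r^3$. On the boundary we have $T=a\,u_s^2$ and $u_r=-\varphi'u_s$, so that $T\varphi'+a\,u_ru_s=0$. Hence
\begin{equation}\label{Phi}
\Phi_s=-T,\qquad\Phi_r=-a\,u_ru_s+\int_s^{\varphi(r)}\Big(\frac{u_r^2}{r}-\frac{p^2u_s^2}{r^3}\Big)\,dt .
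\end{equation}
In particular $\Phi$ is bounded and Lipschitz. Take $s=0$ in \eqref{Phi}. Since $u_s(r,0)=0$ and $r^{-3}$ is integrable, we see that $\Phi(r,0)$ has a limit $\mathcal F$ as $r\to\infty$, and that
\begin{equation}\label{diss}
\int_{r_0}^{\infty}\frac1r\int_0^{\varphi(r)}u_r^2\,ds\,dr<+\infty .
\end{equation}

Let $\mathcal L$ be the set of pairs $(\bar u,\bar\Phi)$ that are locally uniform limits of $(u,\Phi)(r_j+\cdot,\cdot)$ on $\R\times[0,h]$, with $r_j\to\infty$. This set is compact and invariant under translations in $r$. For the rest of the section, $\nabla$ and $\Delta$ are the Euclidean operators of the $(r,s)$-plane. Every pair in $\mathcal L$ has the following properties.
\begin{enumerate}
\item[(a)] In $\{\bar u>0\}$ we have $\Delta\bar u=W'(\bar u)$ and
\[
\bar\Phi_r=-\bar u_r\bar u_s,\qquad\bar\Phi_s=\tfrac12(\bar u_r^2-\bar u_s^2)-W(\bar u).
\]
In this set $\bar u_s=0$ on $\{s=0\}$, and $\bar u_s<0$ for $s>0$ by the strong maximum principle.
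\item[(b)] $\bar\Phi(r,0)=\mathcal F$, and $\bar\Phi=0$ wherever $\bar u=0$. The second statement holds because $|\Phi|\leq Cd\leq Cu$, by Corollary \ref{grad}.
\item[(c)] $|\nabla\bar u|\to1$ in $\{\bar u>0\}$ as $\bar u/s\to0$, by Corollary \ref{grad}. Also $\bar u\not\equiv0$, by Lemma \ref{nondeg}.
\end{enumerate}

\begin{lemma}
We have $\mathcal F=G(M_0)$.
\end{lemma}

\begin{proof}
By \eqref{diss} there are $r_j\to\infty$ such that $\iint_{|r-r_j|<j}u_r^2\to0$. The corresponding limit $\bar u$ does not depend on $r$. By (a) and (c) it equals $u_*$. Then (a) and (b) give $\mathcal F=\int_0^\ell(u_*')^2\,ds=G(M_0)$.
\end{proof}

The slab is the only limit with this value of the flux:

\begin{proposition}\label{slab}
For every $(\bar u,\bar\Phi)\in\mathcal L$ we have $\bar u=u_*$.
\end{proposition}

\begin{proof}
Since $\mathcal F>0$, property (b) shows that $\bar u(r,0)>0$ for all $r$. So the set $\omega=\{\bar u>0,\ s>0\}$ is connected. Let
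\[
\Psi=\bar\Phi-G(\bar u).
\]
Then $\Psi\in C^1(\omega)$, $\Psi=0$ where $\bar u=0$, and $\Psi\geq0$ on $\{s=0\}$ because $G\leq G(M_0)$. Write $Q$ for $Q(\bar u)$. Where $\bar u\leq M_0$, property (a) gives
\begin{equation}\label{dPsi}
\Psi_r=-\bar u_r(\bar u_s+Q),\quad\Psi_s=\tfrac12\bar u_r^2-\tfrac12(\bar u_s+Q)^2,\quad|\nabla\Psi|=\tfrac12\bar u_r^2+\tfrac12(\bar u_s+Q)^2 .
\end{equation}
Moreover $\Delta\bar\Phi=-2W'(\bar u)\,\bar u_s$. Using $W'=QQ'$ on $[0,M_0)$, we obtain in $\omega$:
\begin{align*}
&\Delta\Psi=-2Q'(\bar u)\,|\nabla\Psi| &&\mbox{where }\bar u<M_0,\\
&\Delta\Psi=2f(\bar u)\,\bar u_s\leq0 &&\mbox{where }\bar u>M_0,\\
&|\nabla\Psi|=\tfrac12|\nabla\bar u|^2>0 &&\mbox{where }\bar u=M_0 .
\end{align*}
Consequently $\Psi$ cannot attain its infimum in $\omega$ unless it is constant there, and in that case it is zero. The infimum of $\Psi$ over all points and all pairs of $\mathcal L$ is attained, by compactness and translation invariance. If it were negative, it would be attained in $\omega$. Hence $\Psi\geq0$ for every pair.

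Suppose that $\Psi\not\equiv0$, so that $\Psi>0$ in $\omega$. Take a small disc in $\omega\cap\{\bar u<M_0/2\}$ that touches $\{\bar u=0\}$ at a point $q_0$ with $s>0$. By Hopf's lemma, $\Psi(q)\geq c\,|q-q_0|$ along the radius ending at $q_0$. On the other hand, \eqref{dPsi} and $-\bar u_s\leq|\nabla\bar u|$ give
\[
\nabla\Psi\cdot\nabla\bar u=-\tfrac12\,\bar u_s\big(|\nabla\bar u|^2+Q^2\big)-Q\,|\nabla\bar u|^2\leq\tfrac12\,|\nabla\bar u|\,\big(|\nabla\bar u|-Q\big)^2 .
\]
Near $q_0$ both $|\nabla\bar u|$ and $Q$ tend to $1$, by (c). The descending gradient line from $q$ therefore reaches $\{\bar u=0\}$ within length $2\bar u(q)\leq C|q-q_0|$. Integrating along it, we find $\Psi(q)\leq o(|q-q_0|)$, a contradiction.

So $\Psi\equiv0$. Then $\bar u$ does not take the value $M_0$ in $\omega$, and so $\bar u<M_0$ there. By \eqref{dPsi}, $\bar u_r=0$ and $\bar u_s=-Q(\bar u)$ in $\omega$. Since $\bar u_s(r,0)=0$, we conclude that $\bar u=u_*$.
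\end{proof}

\begin{proof}[Proof of (T3)]
By Proposition \ref{slab}, $u(r,\cdot)\to u_*$ uniformly as $r\to\infty$. In particular $\liminf\varphi\geq\ell$. By Lemma \ref{nondeg}, every limit value of $\varphi(r)$ lies in the support of $u_*$, so $\limsup\varphi\leq\ell$. This completes the proof of Theorems \ref{T1} and \ref{Tmain}.
\end{proof}

\end{document}
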